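# A short proof of Duda's theorem on $n$-times differentiable reparametrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duda characterized the continuous functions that become $n$-times differentiable after a homeomorphic change of variable. We give a short, self-contained proof for all $n\ge2$. After an explicit normalization, his variation conditions reduce to the integrability of weights $\operatorname{dist}(t,A)^{-1/n}$. We obtain the main change of variable by integrating a sum of such weights.

## 1. Introduction

Two continuous real functions $f,g$ on compact intervals are *(Lebesgue) equivalent* if $g=f\circ h$ for a homeomorphism $h$ between their domains. Allowing different domains is harmless, since an affine change of variable preserves all the differentiability properties considered here.

Zahorski and Choquet showed that $f$ is equivalent to a differentiable function exactly when it is $VBG_*$; see also [FF]. Laczkovich and Preiss [LP] and Lebedev [L] characterized equivalence to a $C^n$ function. Duda characterized equivalence to an $n$-times differentiable function, first for $n=2$ [D2] and then for all $n\geq 2$ [D]. I know of no other proof for $n\ge3$. Numbered references to [D] are to its arXiv version.

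### Definitions

Fix an integer $n\ge2$ and put
$$k=n-1,\qquad \theta=\frac kn=1-\frac1n .$$
We write $|E|$ for Lebesgue measure. The *gaps* of a closed set $E$ with $\{a,b\}\subset E\subset[a,b]$ are the components of $[a,b]\setminus E$. A function $\psi$ is *pointwise Lipschitz* if, for each $x$, we have $\psi(t)-\psi(x)=O(|t-x|)$ as $t\to x$.

Let $f:[a,b]\to\mathbb R$ be continuous. The closed set $K=K_f$ consists of $a$, $b$, and all points having no neighbourhood on which $f$ is constant or strictly monotone. By connectedness, $f$ is constant or strictly monotone on the closure of each gap of $K$.

All suprema below are over finite families of non-overlapping intervals $[x_i,y_i]$, and an empty sum is $0$. For a closed interval $J\subset[a,b]$, a closed set $A\subset K$ and $\delta>0$, put
$$
\begin{aligned}
V(J)&=\sup\Big\{\sum_i|f(y_i)-f(x_i)|^{1/k}:\ x_i,y_i\in K\cap J\Big\},\\
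GV(A)&=\sup\Big\{\sum_i V[x_i,y_i]^{\theta}:\ x_i,y_i\in A\Big\},\\
\overline{GV}^{\delta}(A)&=\sup\Big\{\sum_i V[x_i,y_i]^{\theta}:\ x_i,y_i\in K,\ \{x_i,y_i\}\cap A\ne\emptyset,\ y_i-x_i\le\delta\Big\}.
\end{aligned}
$$
In [D] these are denoted $V_{1/(n-1)}(f,K\cap J)$, $GV_{1/n}(f,A,K)$ and $\overline{GV}^{\delta}_{1/n}(f,A,K)$.

Call an increasing sequence of closed sets $A_m\subset K$ *fine* if $\overline{GV}^{\delta_m}(A_m)\to0$ for some positive numbers $\delta_m\to0$. Each of Duda's three classes requires $V[a,b]<\infty$, together with the following condition.

- $CBVG_{1/n}$: the set $K$ is a countable union of closed sets $A$ with $GV(A)<\infty$.
- $SBVG_{1/n}$: the set $K$ is covered by one fine sequence.
- $\overline{SBVG}_{1/n}$: the set $K$ is covered by countably many fine sequences.

We add one definition. Call $f$ *normal* if:

- **(N1)** $|f(y)-f(x)|\le|y-x|^k$ for all $x,y\in K$;
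- **(N2)** $K$ is the union of an increasing sequence of nonempty closed sets $A_m$ with $\int_a^b\operatorname{dist}(t,A_m)^{-1/n}\,dt<\infty$.

Here $0^{-1/n}=\infty$, so (N2) implies $|K|=0$.

### The theorem

**Theorem.** *For a continuous $f:[a,b]\to\mathbb R$ and $n\ge2$, the following are equivalent.*

- **(i)** *$f$ is equivalent to an $n$-times differentiable function $g$.*
- **(ii)** *$f$ is equivalent to an $n$-times differentiable function $g$ such that $g'=\dots=g^{(n)}=0$ on $K_g$, $|K_g|=0$, and $g'(x)\neq0$ at every $x\notin K_g$ at which $g$ is not locally constant.*
- **(iii)** *$f$ is equivalent to an $(n-1)$-times differentiable function $g$ with $g^{(n-1)}$ pointwise Lipschitz.*
- **(iv)** *$f$ is $\overline{SBVG}_{1/n}$.*
- **(v)** *$f$ is $CBVG_{1/n}$.*
- **(vi)** *$f$ is $SBVG_{1/n}$.*
- **(vii)** *$f$ is equivalent to a normal function.*

The equivalence of (i)–(vi) is Duda's main theorem [D, Theorem 4.1], with two changes in (ii).

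The first is a necessary correction. In [D], condition (ii) asks that $g'(x)\ne0$ at every $x\notin K_g$. This is impossible if $f$ is constant on some interval, because then so is $g$. For example, a constant $f$ satisfies (i) and has $K_f=\{a,b\}$. If $f$ is not constant on any interval, the two requirements on $g'$ coincide.

The second is the extra conclusion $|K_g|=0$. It yields Duda's other main result [D, Theorem 4.4]: *one can have $g'\ne0$ almost everywhere in (i), (ii) or (iii) exactly when $f$ satisfies the conditions of the Theorem and is not constant on any interval.* Necessity is clear, and (ii) gives sufficiency.

### What is new

The contribution is the proof, together with the intermediate condition (vii). The argument in [D] uses sixteen lemmas, two propositions and several results from [LP]. Ours uses only elementary calculus and basic Lebesgue integration. There are three main simplifications.

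1. In [D], the change of variable is built from one-sided versions of $\overline{GV}^\delta$. Their continuity, growth and null-set properties need long arguments (Lemmas 3.2, 3.10 and 3.11). We use indefinite integrals of explicit functions, for which these properties are immediate.
2. One pointwise bound, inequality (3) below, gives both (ii) and (vi). This removes the diagonal argument of Lemma 3.6 and the second construction in Proposition 3.13. It also proves $CBVG_{1/n}=SBVG_{1/n}$ without passing through differentiable functions. Duda remarks that this equality "seems to be difficult to establish directly".
3. Consequently, necessity has to be proved only for (v). A simple estimate on blocks of $k$ intervals then replaces the finer estimate of Lemma 3.8.

Several ingredients are borrowed, and all are proved here as needed. The use of Rolle's theorem, the decomposition by Lipschitz constants and the target inequality (4) come from [D]. Lemma 1 is a quantitative form of the necessary condition in [LP, L]. Filling gaps with copies of one fixed function follows [LP, D]. Our normalization plays the role that arc length plays for $n=2$ in [D2]. Integrating an unbounded weight is the usual way to prove Zahorski's lemma. The identity between gap sums and distance integrals is standard in the theory of Beurling–Carleson sets; see [IN, Lemma 3.1].

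## 2. The immediate implications

We shall prove
$$\text{(ii)}\Rightarrow\text{(i)}\Rightarrow\text{(iii)}\Rightarrow\text{(v)}\Rightarrow\text{(vii)}\Rightarrow\text{(ii)}
\qquad\text{and}\qquad
\text{(vii)}\Rightarrow\text{(vi)}\Rightarrow\text{(iv)}\Rightarrow\text{(v)}.$$

All seven conditions are invariant under equivalence. Only (iv)–(vi) need comment. If $g=f\circ h$, then $K_g=h^{-1}(K_f)$, and $V$ and $GV$ take the same values on corresponding sets. Given $\delta>0$, uniform continuity gives $\delta'\in(0,\delta]$ such that $h$ maps intervals of length at most $\delta'$ to intervals of length at most $\delta$. Hence $h^{-1}$ takes fine sequences for $f$ to fine sequences for $g$.

The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii) and (vi)$\Rightarrow$(iv) are trivial.

For (iv)$\Rightarrow$(v), note that a non-overlapping family contains at most $(b-a)/\delta$ intervals longer than $\delta$. Therefore
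$$GV(A)\le\overline{GV}^{\delta}(A)+\frac{b-a}{\delta}\,V[a,b]^\theta .$$
So all but finitely many terms of a fine sequence have finite $GV$. Discarding the other terms does not change the union, since the sequence is increasing.

## 3. Necessity: (iii) implies (v)

By invariance, we may assume that $f^{(k)}$ exists and is pointwise Lipschitz. Then $f\in C^k$, and hence $f'=0$ on $K\cap(a,b)$. If $K$ is finite, (v) is obvious, so assume that $K$ is infinite.

**Lemma 1.** *If a closed interval $J\subset[a,b]$ contains infinitely many points of $K$, then*
$$V(J)\le k\,|J|\,M^{1/k},\qquad\text{where } M=\max_J|f^{(k)}|.$$

*Proof.* It suffices to bound $\sum_{i=1}^N|f(x_i)-f(x_{i-1})|^{1/k}$ for points $x_0<\dots<x_N$ of $K\cap J$. Adding points does not decrease the sum, because $s\mapsto s^{1/k}$ is subadditive. So we may assume that $k$ divides $N$.

Group the intervals $[x_{i-1},x_i]$ into consecutive blocks of $k$. Each block $B$ has at least $k-1$ zeros of $f'$ in its interior. By Rolle's theorem, each $f^{(j)}$ with $1\le j<k$ vanishes somewhere in $B$. Thus
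$$\max_B|f^{(j)}|\le|B|\max_B|f^{(j+1)}|\qquad(1\le j<k).$$
The oscillation of $f$ on $B$ is therefore at most $|B|\max_B|f'|\le|B|^kM$. The $k$ terms belonging to $B$ contribute at most $k|B|M^{1/k}$. Now sum over the blocks. ∎

In particular, $V[a,b]<\infty$.

Let $K'$ be the set of accumulation points of $K$, and let $x\in K'$. Every neighbourhood of $x$ contains infinitely many zeros of $f'$, and hence, by Rolle's theorem, a zero of $f^{(k)}$. By continuity, $f^{(k)}(x)=0$. Since $f^{(k)}$ is bounded and pointwise Lipschitz, $K'$ is the union of the closed sets
$$E_m=\{x\in K':\ |f^{(k)}(t)|\le m|t-x|\ \text{ for all }t\in[a,b]\},\qquad m\ge1.$$

Let $x<y$ be points of $E_m$, and put $r=y-x$. Lemma 1 applies to $J=[x-r,x+r]\cap[a,b]$, with $M\le mr$. It gives
$$V[x,y]^\theta\le\big(2kr\,(mr)^{1/k}\big)^\theta=(2k)^\theta m^{1/n}(y-x).$$
Hence $GV(E_m)\le(2k)^\theta m^{1/n}(b-a)$. The set $K\setminus K'$ is countable, and $GV$ vanishes on singletons. This proves (v).

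## 4. Normalization: (v) implies (vii)

Suppose that $V[a,b]<\infty$ and $K=\bigcup_{m\geq 1} E_m$, where each $E_m$ is closed and $GV(E_m)<\infty$. We may assume that $a,b\in E_m$, since adding these points increases $GV(E_m)$ by at most $2V[a,b]^\theta$.

**The set $f(K)$ is null.** Fix $m$ and $\varepsilon>0$. Divide $[a,b]$ into finitely many closed intervals $P$ on each of which $f$ oscillates by at most $\varepsilon$. For each $P$ meeting $E_m$, choose $x_P\le y_P$ in $E_m\cap P$ with $|f(y_P)-f(x_P)|=\operatorname{diam}f(E_m\cap P)$. Then
$$|f(E_m)|\le\sum_P|f(y_P)-f(x_P)|\le\varepsilon^\theta\sum_P|f(y_P)-f(x_P)|^{1/n}\le\varepsilon^\theta\sum_PV[x_P,y_P]^\theta\le\varepsilon^\theta\, GV(E_m).$$
Letting $\varepsilon\to0$ and taking the union over $m$, we get $|f(K)|=0$.

It follows that $K$ contains no interval. Indeed, $f$ would be constant on such an interval, so its interior points would not belong to $K$.

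**The new variable.** List the gaps of $K$ as a finite or infinite sequence $I_1,I_2,\dots$, and put
$$\ell_i=|f(I_i)|^{1/k}+2^{-i}.$$
By monotonicity, $|f(I_i)|$ is the absolute increment of $f$ across $I_i$. Hence, for $x<y$ in $K$,
$$\sum_{I_i\subset[x,y]}\ell_i\le V[x,y]+\sum_{I_i\subset[x,y]}2^{-i}<\infty.\tag{1}$$

Let $w=\ell_i/|I_i|$ on $I_i$ and $w=0$ on $K$, and set $u(x)=\int_a^xw$. The function $u$ is continuous, and it is strictly increasing because $K$ contains no interval. For $x<y$ in $K$,
$$u(y)-u(x)=\sum_{I_i\subset[x,y]}\ell_i.\tag{2}$$
The intervals $u(I_i)$ have total length $\sum_i\ell_i=u(b)$, so $|u(K)|=0$. We show that $f\circ u^{-1}$ is normal.

**Condition (N1).** Let $x<y$ be points of $K$. The intermediate value theorem, the equality $|f(K)|=0$ and (2) give
$$|f(y)-f(x)|\le|f([x,y])|\le\sum_{I_i\subset[x,y]}|f(I_i)|\le\sum_{I_i\subset[x,y]}\ell_i^k\le(u(y)-u(x))^k .$$

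**Condition (N2).** Let $J$ range over the gaps of $E_m$. By (1), (2) and the subadditivity of $s\mapsto s^\theta$,
$$\sum_J|u(J)|^\theta\le GV(E_m)+\sum_i2^{-i\theta}<\infty .$$
Since $u(E_m)$ is null, we can integrate gap by gap:
$$\int_0^{u(b)}\operatorname{dist}(t,u(E_m))^{-1/n}\,dt=\sum_J2\int_0^{|u(J)|/2}s^{-1/n}\,ds=\frac{2^{1/n}}{\theta}\sum_J|u(J)|^\theta<\infty .$$
Put $A_m=u(E_1\cup\dots\cup E_m)$. Then $\operatorname{dist}(\cdot,A_m)^{-1/n}$ is the maximum of $m$ integrable functions, so it is integrable. The sets $A_m$ increase to $u(K)=K_{f\circ u^{-1}}$. This proves (vii).

## 5. The weights: (vii) implies (vi) and (ii)

By invariance, we may assume that $f$ is normal, with sets $A_m$ as in (N2). Put
$$\rho_m(t)=\begin{cases}\operatorname{dist}(t,A_m)^{-1/n}&\text{if }\operatorname{dist}(t,A_m)\le\delta_m,\\ 0&\text{otherwise,}\end{cases}$$
where $\delta_m\in(0,1/m)$ is so small that $\int_a^b\rho_m\le2^{-m}$. Such a choice is possible by dominated convergence, since $A_m$ is closed and null.

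Below, "between" includes the endpoints. If $x\in A_m$ and $0<|z-x|\le\delta_m$, then
$$\rho_m(t)\ge|z-x|^{-1/n}\qquad\text{for all }t\text{ between }x\text{ and }z,\tag{3}$$
because $\operatorname{dist}(t,A_m)\le|z-x|$.

### Proof of (vi)

By (N1), $V(J)\le|J|$ for every $J$. In particular, $V[a,b]<\infty$. If $J$ has an endpoint in $A_m$ and $0<|J|\le\delta_m$, then (3) gives
$$V(J)^\theta\le|J|^{1-1/n}\le\int_J\rho_m .$$
Summing over non-overlapping intervals, we get $\overline{GV}^{\delta_m}(A_m)\le2^{-m}$. So $(A_m)$ is a fine sequence covering $K$, which proves (vi).

### Proof of (ii)

Define
$$v(x)=\int_a^x\Big(1+\sum_m\rho_m(t)\Big)\,dt .$$
The integrand is integrable and at least $1$, so $v$ is absolutely continuous and strictly increasing. Put $F=f\circ v^{-1}$ and $L=K_F=v(K)$. Since $|K|=0$, we have $|L|=0$.

Fix $x\in K$ and a positive integer $N$. The point $x$ belongs to $A_m$ for all large $m$. Choose $N$ such indices, and let $z\in K\setminus\{x\}$ be so close to $x$ that (3) applies to each of them. For every $y\in K$ between $x$ and $z$,
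$$|v(z)-v(y)|\ge N|z-x|^{-1/n}|z-y|,\qquad |v(z)-v(x)|\ge N|z-x|^{k/n}.$$
Multiply the $k$-th power of the first inequality by the second. The powers of $|z-x|$ cancel, and (N1) gives
$$|v(z)-v(y)|^k\,|v(z)-v(x)|\ge N^n|z-y|^k\ge N^n|f(z)-f(y)| .$$
Since $N$ is arbitrary and $v$ is a homeomorphism, $F$ satisfies the hypothesis of the following lemma. Its conclusion, together with $|L|=0$, is (ii).

**Lemma 2.** *Let $F$ be continuous on a compact interval, and let $L=K_F$. Suppose that, for each $x\in L$ and $\varepsilon>0$,*
$$|F(z)-F(y)|\le\varepsilon\,|z-y|^k\,|z-x|\tag{4}$$
*for all $z\in L$ sufficiently close to $x$ and all $y\in L$ between $x$ and $z$. Then $F$ is equivalent to an $n$-times differentiable function $g$ such that $K_g=L$, $g'=\dots=g^{(n)}=0$ on $L$, and $g'$ has no zero in any gap of $L$ on which $g$ is nonconstant.*

*Proof.* Let $\varphi(s)=c\int_0^s\tau^n(1-\tau)^n\,d\tau$, with $c$ chosen so that $\varphi(1)=1$. This polynomial satisfies $\varphi'>0$ on $(0,1)$ and $\varphi(1-s)=1-\varphi(s)$. Also $\varphi^{(j)}(0)=0$ for $0\le j\le n$. Hence there is a constant $C\geq 1$ with
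$$|\varphi^{(j)}(s)|\le Cs\qquad(0\le s\le1,\ 0\le j\le k).\tag{5}$$
Put $g=F$ on $L$. On each gap $(y,z)$ of $L$, put
$$g(t)=F(y)+\big(F(z)-F(y)\big)\,\varphi\Big(\frac{t-y}{z-y}\Big).$$
The assertion about the zeros of $g'$ in the gaps is clear.

*Equivalence.* Let $h$ be the identity on $L$ and on the gaps where $F$ is constant. On every other gap $I$, let $h=(F|_I)^{-1}\circ g$, which is an increasing bijection of $I$. Then $h$ is an increasing bijection of the whole interval, hence a homeomorphism. We have $g=F\circ h$ and $K_g=h^{-1}(L)=L$.

*Differentiability.* Put $g_0=g$. For $1\le j\le n$, put $g_j=g^{(j)}$ off $L$ and $g_j=0$ on $L$. We must show that $g_j'=g_{j+1}$ for $0\le j\le k$. This is clear off $L$, so it remains to show that $g_j'(x)=0$ for $x\in L$. The hypothesis and the construction are symmetric under reflection. It therefore suffices to treat the right derivative, at a point $x\in L$ other than the right endpoint of the domain.

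Suppose first that $x$ is the left endpoint of a gap $(x,z)$. On $[x,z)$, the function $g_j$ agrees with the $j$-th derivative of the polynomial defining $g$. Its right derivative at $x$ is $0$, because $\varphi^{(j+1)}(0)=0$.

Otherwise, $L$ accumulates at $x$ from the right. Given $\varepsilon>0$, choose $x'\in L\cap(x,x+1)$ such that (4) holds for all $y,z\in L$ with $x\le y\le z\le x'$. For $y\in L\cap[x,x']$ we have
$$|g_j(y)-g_j(x)|\le\varepsilon(y-x).\tag{6}$$
Indeed, the left side is $0$ if $j\ge1$, and it is at most $\varepsilon(y-x)^n$ by (4) if $j=0$.

Every point $t\in[x,x']\setminus L$ lies in a gap $(y,z)\subset[x,x']$. By (4) and (5),
$$|g_j(t)-g_j(y)|\le\frac{|F(z)-F(y)|}{(z-y)^j}\cdot C\,\frac{t-y}{z-y}\le C\varepsilon\,(z-x)\,\frac{t-y}{z-y}\le C\varepsilon\,(t-x).$$
Here we used $(z-y)^{k-j}\le1$ and $\frac{t-y}{z-y}\le\frac{t-x}{z-x}$. Together with (6), this gives
$$|g_j(t)-g_j(x)|\le2C\varepsilon\,(t-x)\qquad\text{for all }t\in[x,x'].$$
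So the right derivative of $g_j$ at $x$ is $0$. ∎

This proves (ii) and completes the proof of the Theorem.

## References

[D] J. Duda, *Generalized α-variation and Lebesgue equivalence to differentiable functions*, Fund. Math. 205 (2009), 191–217; arXiv:math/0512428.

[D2] J. Duda, *Second order differentiability of paths via a generalized ½-variation*, arXiv:math/0511518.

[FF] R. J. Fleissner and J. Foran, *A note on differentiable functions*, Proc. Amer. Math. Soc. 69 (1978), 56.

[IN] O. Ivrii and A. Nicolau, *Beurling–Carleson sets, inner functions and a semi-linear equation*, arXiv:2210.01270.

[LP] M. Laczkovich and D. Preiss, *α-variation and transformation into $C^n$ functions*, Indiana Univ. Math. J. 34 (1985), 405–424.

[L] V. V. Lebedev, *Homeomorphisms of an interval and smoothness of a function*, Mat. Zametki 40 (1986), 364–373; English translation in Math. Notes 40 (1986), 713–719.
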